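\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\En}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Sharp focal radius estimates and rigidity]{Sharp focal radius estimates and rigidity of submanifolds under intermediate Ricci curvature}
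\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow and Wan proved that a closed two-sided immersed hypersurface $\Sigma^m$ with $b_p\ne0$, $1\le p\le m/2$, has focal radius at most $\pi/4$, provided that the ambient manifold satisfies $\Ric_p\ge p$ and a Weitzenb\"ock curvature bound. For complete ambient manifolds we remove the Weitzenb\"ock bound and allow arbitrary coefficients. Up to coverings, equality holds only for tubes about linear subspaces of spheres and of complex and quaternionic projective spaces. We then treat arbitrary codimension, where the sharp threshold is $\pi/3$. If $\Ric_p\ge p$ and the lift of the immersion to the universal cover is not $(p+1)$-connected, then the focal radius is at most $\pi/3$. Equality forces the universal cover to be the unit sphere and the submanifold to cover one of the four Veronese projective planes.
\end{abstract}

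\maketitle

\section{Introduction}

Positive curvature makes the normal geodesics of a submanifold focus, and topology can make them focus sooner. Guijarro--Wilhelm \cite{GW1} showed that if $\Ric_k\ge k$, then every submanifold of dimension at least $k$ has focal radius at most $\pi/2$. For hypersurfaces with $b_p\ne0$, Chow--Wan \cite{CW} lowered the bound to $\pi/4$ and proved Clifford rigidity. This extended results of Zhu for tori in three-spheres and of Ge for hypersurfaces in the round sphere, which are discussed in \cite{CW}. Their proof uses harmonic forms. Besides $\Ric_p\ge p$, it needs a lower bound for the Weitzenb\"ock term on every tangent hyperplane, and for $p\ge2$ this bound does not follow even from $\sec\ge1$.

We show that $\Ric_p\ge p$ alone suffices in a complete manifold, and we classify the equality cases. We also remove the restriction on the codimension. The threshold then becomes $\pi/3$, and the extremal submanifolds are the Veronese projective planes. Equality determines the whole ambient manifold, however large its dimension.

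The closest earlier result on the topological side is the connectivity principle of Guijarro--Wilhelm \cite{GW3}, which builds on \cite{Wi,FMR}. Together with their bound on shape operators \cite{GW2}, it gives our $\pi/4$ estimates for embedded submanifolds of simply connected manifolds. It does not address the threshold $\pi/3$ or the equality cases. When the ambient manifold is assumed to be the round sphere, the threshold $\pi/3$ and the Veronese models are contained in Petrunin's theorem on normal curvatures in a Euclidean ball \cite{Pe}; see also \cite{CW2}. The main new results here are the two rigidity theorems.

\subsection{Setup and main results}

Let $M^n$ be a complete connected Riemannian manifold. We write $\Ric_k\ge k$ if $\sum_{i=1}^k\sec(X,E_i)\ge k$ for all orthonormal $X,E_1,\dots,E_k$. This condition weakens as $k$ increases, and it makes the universal cover $\widetilde M$ compact.

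Let $F:\Sigma^m\to M^n$ be an immersion of a closed connected manifold, of codimension $c=n-m\ge1$. Its focal radius $r_f(F,M)$ is the supremum of all $r$ such that the normal exponential map is nonsingular on vectors of length less than $r$. Let $\widehat\Sigma$ be the finite cover of $\Sigma$ defined by the kernel of $\pi_1\Sigma\to\pi_1M$, and let $\widehat F:\widehat\Sigma\to\widetilde M$ be a lift of $F$. It has the same focal radius. Complex and quaternionic projective spaces are normalized by $1\le\sec\le4$.

\begin{theorem}[Focal radius estimate]\label{thm:hyp}
Let $1\le p\le m/2$, let $M^{m+1}$ be complete with $\Ric_p\ge p$, and let $F:\Sigma^m\to M$ be two-sided. Suppose that $H_j(\widehat\Sigma;G)\ne0$ for some abelian group $G$ and some $p\le j\le m-p$. Then
\[
r_f(F,M)\le\frac\pi4 .
\]
\end{theorem}

By transfer, the topological hypothesis holds whenever $b_p(\Sigma;\RR)\ne0$.

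\begin{theorem}[Rigidity]\label{thm:hyprig}
Equality holds in Theorem \ref{thm:hyp} if and only if, up to an isometry of $\widetilde M$ with the model space, $\widehat F$ is a covering of the tube of radius $\pi/4$ about a totally geodesic
\[
S^\ell\subset S^{m+1}(1),\qquad \CP^\ell\subset\CP^N,\qquad\text{or}\qquad \HP^\ell\subset\HP^N .
\]
\end{theorem}

Recall that a map is $q$-connected if it is bijective on $\pi_j$ for $j<q$ and onto on $\pi_q$. The topological hypothesis of the next theorem holds, for instance, if $H_p(\widehat\Sigma;G)\not\cong H_p(\widetilde M;G)$.

\begin{theorem}[Arbitrary codimension]\label{thm:codim}
Let $M$ be complete with $\Ric_k\ge k$, and let $p\ge1$. Suppose that $\widehat F$ is not a $(p+1)$-connected embedding.
\begin{enumerate}
\item[(i)] If $p\le m-k$, then $r_f(F,M)\le\pi/3$.
\item[(ii)] If $p\le m-k-c+1$, then $r_f(F,M)\le\pi/4$.
\end{enumerate}
\end{theorem}

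\begin{theorem}[Veronese rigidity]\label{thm:ver}
In Theorem \ref{thm:codim}, assume $p\le m/2$ and $k\le m/2$. Then $r_f(F,M)=\pi/3$ if and only if $m=2p$, $\widetilde M=S^n(1)$, and $\widehat F$ is a covering of one of the Veronese submanifolds
\[
\mathbb{RP}^2\subset S^4,\qquad\CP^2\subset S^7,\qquad\HP^2\subset S^{13},\qquad\mathbb{OP}^2\subset S^{25}
\]
of a great sphere $S^{3p+1}\subset S^n(1)$.
\end{theorem}

\subsection{Examples and scope}

\begin{example}
The tube of radius $\pi/4$ about $\CP^1\subset\CP^3$ is an $S^3$-bundle over $S^2$, so it has $b_2=1$. Thus equality no longer forces a space form once the Weitzenb\"ock bound is dropped.
\end{example}

\begin{example}
The estimate in \cite{CW} does not require completeness, but Theorem \ref{thm:hyp} does. The metric $dt^2+\cos^2t\,g_{\CP^2}$, $|t|<\pi/2$, has $\sec\ge1$, and its middle slice has $b_2=1$ and focal radius $\pi/2$.
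\end{example}

\begin{example}
A linear $\CP^\ell\subset\CP^N$ has focal radius $\pi/2$. In higher codimension the topology of $\Sigma$ must therefore be compared with that of $M$.
\end{example}

\begin{remark}
We do not classify equality in Theorem \ref{thm:codim} beyond the cases covered by Theorems \ref{thm:hyprig} and \ref{thm:ver}. For $p<m/2$ and $k\le m/2$ we obtain $r_f<\pi/3$, but not the best constant for each pair $(m,p)$.
\end{remark}

\subsection{Strategy of proof}

We replace harmonic forms by Morse theory on the space of paths with both ends on $\Sigma$. The topological hypothesis produces a doubly normal geodesic of low index and of length exactly $2r_f$, and this gives the estimates. In the equality cases, the energy maximized over the negative directions is a nonnegative supersolution of a degenerate elliptic equation. Bony's maximum principle then spreads one such geodesic into a family. For hypersurfaces the family collapses onto a submanifold of focal radius $\pi/2$. In higher codimension it determines the second fundamental form, and a further maximum principle shows that $M$ is round.

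Section \ref{sec:curv} collects consequences of $\Ric_k\ge k$, and Section \ref{sec:est} proves the estimates. Section \ref{sec:chords} constructs the family of geodesics. Sections \ref{sec:hyp} and \ref{sec:ver} prove Theorems \ref{thm:hyprig} and \ref{thm:ver}.

\section{Consequences of the curvature assumption}\label{sec:curv}

From now on we replace $F$ by $\widehat F$. Thus $M$ is compact and simply connected, with $\Ric_k\ge k$ and $k\le m$. Let $U$ be the unit normal bundle of $F$, and set
\[
r=r_f(F,M),\qquad \gamma_v(t)=\exp(tv),\qquad f:U\to M,\quad f(v)=\gamma_v(r).
\]
Shape operators are defined by $\langle A_vX,Y\rangle=-\langle\II(X,Y),v\rangle$. Along a unit speed geodesic we write $T=\gamma'$ and $R_T=R(\cdot,T)T$ on $T^\perp$, and we identify vectors with their parallel translates.

A \emph{$j$-trace} of a quadratic form is its trace on a $j$-plane. If all $k$-traces on an $N$-dimensional space are negative (nonpositive), then at least $N-k+1$ eigenvalues are negative (nonpositive). If all $k$-traces vanish and $N>k$, then the form vanishes.

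A \emph{chord} from $x\in\Sigma$ to $y\in\Sigma$ is a geodesic $\gamma:[0,L]\to M$, $L>0$, with $v=\gamma'(0)\in U_x$ and $w=-\gamma'(L)\in U_y$. We keep the letters $x,y,v,w$ for these data. The index form, on normal fields tangent to $\Sigma$ at both ends, is
\[
I(V,V)=\int_0^L\bigl(|V'|^2-\langle R_TV,V\rangle\bigr)dt+\langle A_vV(0),V(0)\rangle+\langle A_wV(L),V(L)\rangle .
\]
Imposing $V(L)=0$ gives the \emph{fixed-end} index form, which is defined along every normal geodesic. If $\sigma''=-\sigma$ and $E_1,\dots,E_j\perp T$ are parallel and orthonormal, $j\ge k$, then the fields $V_i=\sigma E_i$ satisfy
\begin{equation}\label{eq:test}
\sum_i\int_0^L\bigl(|V_i'|^2-\langle R_TV_i,V_i\rangle\bigr)dt\le j\,[\sigma\sigma']_0^L .
\end{equation}
The following bound appears in \cite{GW2,CW}.

\begin{lemma}\label{lem:trace}
We have $r\le\pi/2$. For $v\in U_x$ and every $j$-plane $W\subset T_x\Sigma$ with $j\ge k$,
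\[
|\tr_WA_v|\le j\cot r .
\]
If $\tr_WA_v=-j\cot r$, then $A_v=-\cot r$ on $W$, and $R_T=1$ on $W$ along $\gamma_v|_{[0,r]}$.
\end{lemma}

\begin{proof}
For $L\le r$ with $L<\pi$, the fixed-end index form on $[0,L]$ is nonnegative. Taking $\sigma=\sin(L-t)$ in \eqref{eq:test} gives $\tr_WA_v\ge-j\cot L$. Apply this to $\pm v$. In case of equality, the fields $\sin(r-t)E$, $E\in W$, are null vectors of a nonnegative form. Hence they are $\Sigma$-Jacobi fields.
\end{proof}

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item[(i)] A normal geodesic of length $L>\pi-r$ has fixed-end index at least $m-k+1$.
\item[(ii)] A chord of length $L>\pi-2r$ has index at least $m-k-c+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After shortening the geodesic we may assume $L<\pi$. On the fields $\sin(L-t)E$, $E\in T_x\Sigma$, all $k$-traces of $I$ are at most $k\sin^2L\,(\cot L+\cot r)<0$.

(ii) By (i) we may assume $L<\pi$. The parallel fields $E$ tangent to $\Sigma$ at both ends form a space of dimension at least $m-c+1$. On the fields $\cos(t-L/2)E$, all $k$-traces of $I$ are at most $2k\cos^2(L/2)(\cot r-\tan(L/2))<0$.
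\end{proof}

The next two lemmas record first-order conditions in the equality case.

\begin{lemma}\label{lem:first}
Suppose that $\dim\ker(R_T-1)>k$ along a geodesic. Then $R_T\ge1$. For every unit $E\in\ker(R_T-1)$, the plane $T\wedge E$ is a critical point of $\sec$ on the Grassmann bundle, and in particular $R(T,E)E=T$.

Suppose that a family of such geodesics has variation field $\partial_s\gamma_s=\sigma(t)E$, where $\sigma''=-\sigma$ and $E\in\ker(R_T-1)$ is a unit field parallel along each $\gamma_s$. Then
\[
\kappa=\nabla_sE+\sigma'T
\]
is parallel along each $\gamma_s$.
\end{lemma}

\begin{proof}
An eigenvalue below $1$ would give a $k$-trace below $k$. Extend a variation of the orthonormal pair $(T,E)$, with moving base point, to a variation of an orthonormal basis of $\RR T\oplus\ker(R_T-1)$. Every $k$-trace of $R_T$ on the second summand is at its minimum. So the derivative of this quadratic form has vanishing $k$-traces, and it is zero. Finally, $\nabla_t\nabla_sE=R(T,\sigma E)E=\sigma T=-\sigma''T$.
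\end{proof}

\begin{lemma}\label{lem:shape}
Let $v$ be a unit normal of an immersed submanifold of $M$. Suppose that all $k$-traces of $A_\eta$ are at most $k\lambda$ for all unit normals $\eta$ near $v$. Let $E_1,\dots,E_j$, $j\ge k$, be an orthonormal basis of a subspace $H\subset\ker(A_v-\lambda)$. Then:
\begin{enumerate}
\item[(i)] $\sum_i(\II(E_i,E_i)+\lambda v)=0$;
\item[(ii)] $\sum_i(\nabla_{E_i}A)_vE_i=0$, provided $R(v,E)E=v$ for all unit $E\in H$.
\end{enumerate}
If $j>k$, each summand vanishes.
\end{lemma}

\begin{proof}
The function $(\eta,W)\mapsto\tr_WA_\eta$ has a local maximum at $(v,H)$. Varying $\eta$ gives (i). Varying the base point gives $\sum_i\langle(\nabla_YA)_vE_i,E_i\rangle=0$ for all $Y$. This is (ii) by the Codazzi equation, whose curvature term $\langle R(v,E_i)E_i,Y\rangle$ vanishes. If $j>k$, apply the result to all $k$-planes in $H$.
\end{proof}

We use (ii) as follows. Along a curve with unit tangent $E$ on which $\nabla^\perp v=0$ and $A_vE=\lambda E$, the intrinsic acceleration satisfies
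\begin{equation}\label{eq:acc}
(\lambda-A_v)\nabla_EE=(\nabla_EA)_vE .
\end{equation}

\section{Proof of the focal radius estimates}\label{sec:est}

Let $\Omega$ be the space of triples $(x,\omega,y)$, where $x,y\in\Sigma$ and $\omega:[0,2r]\to M$ is a piecewise smooth path from $F(x)$ to $F(y)$. It is connected because $M$ is simply connected. Put
\[
\En=\frac12\int_0^{2r}|\omega'|^2\,dt-r .
\]
The critical points of $\En$ are the constant paths and the reparametrized chords. Chords of length $2r$ have $\En=0$, and paths with $\En<0$ are shorter than $2r$.

As in \cite[\S16]{Mi}, $\{\En<1\}$ deformation retracts, without increasing $\En$, onto a finite-dimensional manifold $P$ of broken geodesics. On $P$ the sublevel sets $\{\En\le e\}$, $e<1$, are compact, and the critical points, indices and null spaces are unchanged. We choose the partition so that $r$ is not a break point. Closures and local arguments refer to $P$.

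We use the following standard consequence of Morse theory. If all critical points above the level $e$ have index at least $q$, then $(\Omega,\{\En<e'\})$ is $(q-1)$-connected for every $e'>e$. If $q\ge2$ and $e<1$, it follows that $\{\En\le e\}\subset P$ is connected, being a nested intersection of compact connected sets.

Near a chord of length $2r$ and index $\mu$, the Morse lemma with parameters gives coordinates $(a,b)$ on $P$ in which
\begin{equation}\label{eq:normalform}
\En=\phi(a)-|b|^2,\qquad b\in\RR^\mu,\qquad \phi(0)=0,\quad D\phi(0)=0,\quad D^2\phi(0)\ge0 .
\end{equation}
Call the chord \emph{tight} if $\En\ge0$ on some submanifold of codimension $\mu$ through it. Such a submanifold is transverse to every $\mu$-dimensional negative subspace of $I$. So the chord is tight exactly when $\phi\ge0$ near $0$.

Let $Z$ be the set of $(x,\omega,y)$ with $\En<0$ such that $\omega$ lifts, under the normal exponential map, to a path from $0_x$ to $0_y$ in the open normal disc bundle of radius $r$. Put $Z'=\{\En<0\}\setminus Z$. The next two arguments adapt Klingenberg's lifting method, as used in \cite{GW3}, and its borderline form in \cite{CG}.

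\begin{lemma}\label{lem:lift}
The sets $Z$ and $Z'$ are open, and $Z$ contains no chord. For every chord in $\overline Z$, the map $df_v$ is singular, and so the chord has positive index.
\end{lemma}

\begin{proof}
Cut a path with $\En<0$ into two pieces shorter than $r$. By the Gauss lemma they lift uniquely from $0_x$ and $0_y$ to the open disc bundle, on which the exponential map is a local diffeomorphism. The path lies in $Z$ exactly when the two lifts meet at the cut, and this condition is open and closed. A chord lifts to the ray $tv$, so it is not in $Z$.

A chord in $\overline Z$ therefore has length $2r$. If $df_v$ were nonsingular, the lifts of all nearby paths would follow the ray beyond radius $r$, and none of these paths would lie in $Z$. Finally, the Morse index theorem bounds the fixed-end index below by $\dim\ker df_v$.
\end{proof}

\begin{proposition}\label{prop:alt}
Let $q\ge2$, and suppose that all chords longer than $2r$ have index at least $q$. If $F$ is not a $q$-connected embedding, then one of the following holds.
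\begin{enumerate}
\item[(A)] The normal exponential map is injective on the open disc bundle of radius $r$, and some chord of length $2r$ has index $\mu$ with $1\le\mu<q$.
\item[(B)] The set $\overline Z\cap\overline{Z'}$ is nonempty. It consists of tight chords of length $2r$ with index $\mu=\dim\ker df_v=1$, and it is open in the set of chords of length $2r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma\in\overline Z\cap\overline{Z'}$. Then $\En(\gamma)=0$, and $\{\En<0\}$ meets every neighborhood of $\gamma$ in a disconnected set. So $\gamma$ is a chord, and its index $\mu$ is positive by Lemma \ref{lem:lift}. Take a product of small balls in \eqref{eq:normalform}, with the $a$-ball much smaller than the $b$-ball. There the set $\{|b|^2>\phi(a)\}$ is connected unless $\mu=1$ and $\phi\ge0$. In the remaining case it has two components, one in $Z$ and one in $Z'$. Every nearby chord of length $2r$ lies in the closure of both. This is (B).

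Now suppose $\overline Z\cap\overline{Z'}=\emptyset$. By Lemma \ref{lem:lift}, $\{\En<0\}$ is dense in $\{\En\le0\}$ near each point of $\overline Z$. Hence $\overline Z$ is open and closed in the connected set $\{\En\le0\}$, and the two sets coincide. In particular $Z'=\emptyset$. Two normal geodesics shorter than $r$ with a common endpoint therefore form a path in $Z$, so they coincide. This proves injectivity. Moreover, no chord is shorter than $2r$, and chords of length $2r$ have positive index.

If (A) fails, all chords have index at least $q$, and so $(\Omega,\Sigma)$ is $(q-1)$-connected. Since $\pi_j(\Omega,\Sigma)\cong\pi_{j+1}(M,\Sigma)$, the embedding $F$ is then $q$-connected.
\end{proof}

\begin{lemma}\label{lem:hom}
If $c=1$, $k<m$, and $F$ is an $(m-k+1)$-connected embedding, then $H_j(\Sigma;G)=0$ for $k\le j\le m-k$.
\end{lemma}

\begin{proof}
The hypersurface separates $M$ into orientable pieces $M_\pm$. By excision, the homology and cohomology of $(M_+,\Sigma)$ are direct summands of those of $(M,\Sigma)$. So they vanish in degrees at most $m-k+1$. Duality gives $H_j(M_+)=H^{m+1-j}(M_+,\Sigma)=0$ for $j\ge k$. Now use the exact sequence $H_{j+1}(M_+,\Sigma)\to H_j(\Sigma)\to H_j(M_+)$.
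\end{proof}

\subsection{Proof of Theorems \ref{thm:codim} and \ref{thm:hyp}}

Suppose that $r>\pi/3$ in case (i) of Theorem \ref{thm:codim}, or that $r>\pi/4$ in case (ii). By Lemma \ref{lem:index}, all chords of length at least $2r$ have index at least $p+1\ge2$. This excludes both alternatives of Proposition \ref{prop:alt} with $q=p+1$, and proves Theorem \ref{thm:codim}.

In Theorem \ref{thm:hyp}, Lemma \ref{lem:hom} with $k=p$ shows that $F$ is not an $(m-p+1)$-connected embedding. Apply Theorem \ref{thm:codim}(ii) with $m-p$ in place of $p$. \qed

\section{Chords in the equality case}\label{sec:chords}

In this section we assume that $r=\pi/3$, or that $r=\pi/4$ and $c=1$. We also assume that $F$ is not a $q$-connected embedding, where $2\le q\le m-k+1$. By Lemma \ref{lem:index}, Proposition \ref{prop:alt} applies.

In case (A) the complement of the open tube has positive reach in Federer's sense. The next proof identifies its tangent and normal cones.

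\begin{lemma}\label{lem:fibre}
In case (A), every chord $\gamma$ of length $2r$ is tight and has index $\mu=\dim\ker df_v$. The fibre $f^{-1}(f(v))$ is a smooth $\mu$-sphere, and each of its elements starts a chord of length $2r$ and index $\mu$.
\end{lemma}

\begin{proof}
Let $D=\{\dist(\cdot,\Sigma)\ge r\}$, $z=f(v)$ and $\mu=\dim\ker df_v$. Then $f(U)\subset D$. So $D$ contains a submanifold $D_0$ through $z$ with tangent space $\im df_v$. It has codimension $\mu+1$ and is orthogonal to $\gamma$. The paths near $\gamma$ that meet $D_0$ at a time near $r$ form a submanifold of $P$ of codimension $\mu$, on which $\En\ge0$. Hence the index is at most $\mu$. It is at least $\mu$ by the Morse index theorem, and so $\gamma$ is tight.

We claim that the tangent cone of $D$ at $z$ equals $\im df_v$. Let $\exp_z(s_jX_j)\in D$ with $s_j\downarrow0$ and $X_j\to X$. The open balls of small radius $\delta$ about $\gamma(r\pm\delta)$ miss $D$, so $X\perp T$. Since $\En\ge0$ on paths through $D$, Taylor expansion at $\gamma$ gives $I(V,V)\ge0$ whenever $V(r)=X$. Let $J$ be a $\Sigma$-Jacobi field with $J(r)=0$, and let $J_0$ equal $J$ on $[0,r]$ and $0$ on $[r,2r]$. For every $s\in\RR$,
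\[
0\le I(V+sJ_0,V+sJ_0)=I(V,V)+2s\langle J'(r),X\rangle .
\]
Thus $X\perp J'(r)$. These vectors $J'(r)$, together with $T$, span $(\im df_v)^\perp$. The claim follows.

Let $\xi\perp\im df_v$ be a unit vector, and put $z_t=\exp_z(t\xi)$. By the claim, the points of $D$ nearest to $z_t$ are at distance $o(t)$ from $z$. So $z_t=\gamma_u(s)$ for some $u\in U$ and $s<r$, and $f(u)$ is one of these nearest points. Letting $t\to0$ and passing to a subsequence, we find $u\in U$ with $f(u)=z$ and $\gamma_u'(r)=-\xi$. Conversely, first variation shows that $\gamma_u'(r)$ is orthogonal to the tangent cone for every $u\in f^{-1}(z)$.

The geodesic flow thus identifies $f^{-1}(z)$ with the unit sphere of $(\im df_v)^\perp$, and antipodal points give chords through $z$. These all have the same index, since the tangent cone determines it.
\end{proof}

In case (A), let $C\subset P$ be the set of chords of length $2r$ with a fixed index $\mu$ as in Proposition \ref{prop:alt}. In case (B), let $C=\overline Z\cap\overline{Z'}$. Near a tight chord, the chords of length $2r$ are the zeros of $\phi\ge0$, so their index is locally constant. In both cases, therefore, $C$ is nonempty, compact, invariant under reversal, and locally equal to $\{b=0,\ \phi=0\}$. Its elements are tight, of index
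\[
\mu=\dim\ker df_v,\qquad 1\le\mu\le q-1\le m-k .
\]
A chord in $C$ is locally determined by $v$, and also by $w$.

For $\gamma\in C$ and $E\in T_x\Sigma$, set
\[
V_E=\sin(t+r)E,\qquad H(\gamma)=\{E\in T_x\Sigma:\ V_E\in\ker I\}.
\]
The field $V_E$ is admissible, because either $V_E(2r)=0$ or $c=1$. On $H(\gamma)$ we have $A_v=\cot r$, and $R_T=1$ along $\gamma$.

We use Bony's maximum principle in the form given in \cite[Section 2]{BS}. Let $X_i$ be smooth vector fields and let $u\ge0$ be smooth, with $\sum_iD^2u(X_i,X_i)\le K(|Du|+u)$. Then the flows of the $X_i$ preserve $\{u=0\}$. Here and below $K$ denotes a constant.

\begin{proposition}\label{prop:bony}
For $\gamma\in C$ we have $\dim H(\gamma)\ge m-\mu$. Suppose that equality holds on all of $C$. Then near each point of $C$ there are smooth vector fields $X_1,\dots,X_{m-\mu}$ on $P$ whose flows preserve $C$, and such that $X_i=V_{E_i}$ on $C$ for an orthonormal basis $(E_i)$ of $H$.
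\end{proposition}

\begin{proof}
Let $(E_i)$ be an orthonormal basis of a $j$-plane $W\subset T_x\Sigma$, $j\ge k$, and apply \eqref{eq:test} with $\sigma=\sin(t+r)$. By Lemma \ref{lem:trace}, the terms at $t=2r$ add up to at most $j(\sin3r\cos3r+\sin^23r\cot r)$. This is zero for both values of $r$. Hence
\begin{equation}\label{eq:Itrace}
\sum_iI(V_{E_i},V_{E_i})\le\sin^2r\,(\tr_WA_v-j\cot r)\le0 .
\end{equation}
Consider the vectors $E$ for which $V_E$ is $I$-orthogonal to the $b$-directions in \eqref{eq:normalform}. They form a space of dimension at least $m-\mu\ge k$. The form $I$ is nonnegative on the $I$-orthogonal complement of the $b$-directions. So \eqref{eq:Itrace} shows that this space is exactly $H(\gamma)$.

For $\omega\in P$ near $\gamma$ and $E\in T_x\Sigma$, transport $E$ along $\omega$. Define $\widehat V_E\in T_\omega P$ by the values of $\sin(t+r)E$ at the vertices, with the last value projected to $T_y\Sigma$. On $C$, the kernel of the linear map $E\mapsto db(\widehat V_E)$ is $H$, so under our assumption this map is onto. Its kernel $W(\omega)$ therefore depends smoothly on $\omega$. Choose a smooth orthonormal basis $(E_i)$ of $W(\omega)$ and put $X_i=\widehat V_{E_i}$. These fields are tangent to $\{b=0\}$.

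Let $\varepsilon=|D\En|+|\En|$ at $\omega$. By first variation, the velocity jumps of $\omega$ and the tangential parts of its end velocities are $O(\varepsilon)$. Hence its speed is $1+O(\varepsilon)$, its end velocities are within $O(\varepsilon)$ of their normalized normal parts $v(\omega)$ and $-w(\omega)$, and $\langle E_i,\omega'\rangle=O(\varepsilon)$. The final projection changes $\widehat V_E$ by $O(\varepsilon)$. Up to $O(\varepsilon)$, the Hessian of $\En$ is the sum of the two shape operator terms and the index forms of the interpolating Jacobi fields. On each short segment, the Jacobi field minimizes the index form for its boundary values. The calculation in \eqref{eq:Itrace} thus gives
\begin{equation}\label{eq:super}
\sum_iD^2\En(X_i,X_i)\le\sin^2r\,\bigl(\tr_{W(\omega)}A_{v(\omega)}-(m-\mu)\cot r\bigr)+K(|D\En|+|\En|).
\end{equation}
The first term on the right is nonpositive. Restrict to $\{b=0\}$ and apply Bony's principle to $\phi$.
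\end{proof}

When the proposition applies, Sussmann's theorem \cite{Su} shows that the \emph{orbits} of all these local flows are immersed submanifolds, to which the $X_i$ are tangent. The set $C$ is a union of orbits. Their tangent vectors are Jacobi fields, so $v$ and $w$ immerse each orbit into $U$.

\section{Proof of rigidity for hypersurfaces}\label{sec:hyp}

Assume equality in Theorem \ref{thm:hyp}. If $m=2$, then $\sec\ge1$, and the orientable surface $\Sigma$ has $b_1\ne0$. In this case \cite[Corollary 1.3]{CW} states that $M=S^3(1)$ and that $F$ is locally the Clifford torus, as required. So let $m\ge3$, and note that $k=p\le m-2$.

By Lemma \ref{lem:hom}, Section \ref{sec:chords} applies with $q=m-k+1$. Since $V_E(r)\ne0$ for $E\ne0$, the space $H(\gamma)$ meets $\ker df_v$ trivially. Hence $\dim H=m-\mu$ on $C$, and
\begin{equation}\label{eq:split}
T_x\Sigma=H(\gamma)\oplus\ker df_v .
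\end{equation}
In case (A), apply the flows of the $X_i$ to the spheres of Lemma \ref{lem:fibre}. By \eqref{eq:split}, the set $v(C)$ is open in $U$. The same holds in case (B) if all orbits have dimension $m$. Otherwise $\mu=1$ and some orbit has dimension $m-1$.

\subsection{The open case}

\begin{proposition}\label{prop:open}
If $v(C)$ is open in $U$, then $F$ covers one of the tubes in Theorem \ref{thm:hyprig}.
\end{proposition}

\begin{proof}
The set $v(C)$ contains a component $U_0\cong\Sigma$ of $U$, on which $f$ has constant rank $m-\mu$. The components of the fibres of $f|_{U_0}$ are compact leaves with trivial holonomy. So they form a closed connected manifold $B$ of dimension $m-\mu\ge k$, which $f$ immerses into $M$. The map $v\mapsto-\gamma_v'(r)$ is a local diffeomorphism from $U_0$ to the connected unit normal bundle of $B$, and hence a covering. Since $\Sigma$ has no focal points in $(-r,r)$, the focal radius of $B$ is at least $2r=\pi/2$. By Lemma \ref{lem:trace} it equals $\pi/2$. Moreover, $F(\Sigma)$ is the tube of radius $\pi/4$ about $B$.

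In case (A), $B$ is embedded because the fibres of $f$ are connected. In case (B), $\dim B=m-1\ge k+1$, and $B$ is embedded by Theorem \ref{thm:codim}(i). We now use \cite[Theorem B]{GW1}: if a complete manifold with $\Ric_k\ge k$ contains a closed embedded submanifold of dimension at least $k$ and focal radius $\pi/2$, then the submanifold is totally geodesic and the universal cover is a standard sphere or projective space.

For a unit normal $\xi$ of $B$, we have $R_\xi=1$ on $TB$, which is the parallel translate of $H$. Since $\dim B\ge k$ and $\Ric_k\ge k$, the least eigenvalue of $R_\xi$ is $1$. This fixes the scale. In a projective space it also shows that the normal space of $B$ contains the complex, quaternionic or Cayley line through each of its vectors. Hence $B$ is a projective subspace. In $\mathbb{OP}^2$ this leaves only $B=\mathbb{OP}^1$. Its tube is $S^{15}$, which the homology hypothesis excludes.
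\end{proof}

\subsection{Orbits of codimension one}

\begin{lemma}\label{lem:leaf}
If $\mu=1$ and some orbit $L$ has dimension $m-1$, then $M=S^{m+1}(1)$. The geodesics of $L$ are the meridians of a great hypersphere, and they pass through its pole at time $-r$.
\end{lemma}

\begin{proof}
For $\gamma\in L$ we have $A_v=A_w=1$ on $H$. By Lemma \ref{lem:trace} applied to $-v$ and $-w$, we get $R_T=1$ on $H$ throughout $[-r,3r]$. So the $V_E$ are Jacobi fields on this interval, and $o=\gamma(-r)$ does not depend on $\gamma\in L$. Since $\dim H=m-1>k$, Lemma \ref{lem:first} applies. Let $Y$ be a parallel unit field orthogonal to $T$ and $H$.

For $0<t<r$, let $A_t$ be the shape operator of the parallel hypersurface at time $t$. There are no focal points behind this hypersurface within distance $t+r$. As in Lemma \ref{lem:trace}, all $k$-traces of $A_t$ are at most $k\cot(t+r)$. We have $A_t=\cot(t+r)$ on $H$, while the eigenvalue on $Y$ tends to $-\infty$ as $t\to r$. Take $t$ close to $r$ and a curve in $L$ with velocity $V_E$, $|E|=1$. Lemma \ref{lem:shape}(ii) and \eqref{eq:acc} give $\nabla_EE\perp Y$ at time $t$. By Lemma \ref{lem:first}, $\kappa\perp Y$ at all times.

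Thus the hypersurface swept out by the geodesics $\gamma|_{(-r,3r)}$ is totally geodesic. So is the immersion $\gamma\mapsto\gamma'(-r)$ of $L$ into the unit sphere of $T_oM$. The induced metric on $L$ is complete because $C$ is compact. Hence $L$ maps diffeomorphically onto a great $(m-1)$-sphere. The swept hypersurface has metric $dt^2+\sin^2(t+r)g_{S^{m-1}}$. So $\exp_o$ defines a totally geodesic isometric immersion of $S^m(1)$ minus a point. Exponentiating from another base point extends it to $\iota:S^m(1)\to M$.

Parallel test fields show that all chords of $\iota$ have index at least $m-k+1\ge2$. Hence the set $\{(x,y):\iota(x)=\iota(y)\}$ of constant paths is connected. The diagonal is open and closed in it, so $\iota$ is an embedding, and its image separates $M$. By Hang--Wang \cite{HW}, a compact $(m+1)$-manifold with $\Ric\ge m$ whose boundary is weakly convex and isometric to $S^m(1)$ is a unit hemisphere. Applying this to both sides gives $M=S^{m+1}(1)$.
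\end{proof}

\begin{lemma}\label{lem:graph}
In the situation of Lemma \ref{lem:leaf}, $F$ covers $S^{m-1}(1/\sqrt2)\times S^1(1/\sqrt2)$.
\end{lemma}

\begin{proof}
The midpoints of the chords in $L$ form a great $(m-1)$-sphere $B$. Write the round metric as
\[
d\rho^2+\cos^2\rho\,g_{S^{m-1}}+\sin^2\rho\,d\vartheta^2,\qquad\rho=\dist(\cdot,B),
\]
so that these chords start on $\{\rho=\pi/4,\ \vartheta=0\}$. There $v=-\partial_\rho$, $A_v=1$ on $H$, and $A_vY=-Y$. Hence $\Sigma$ is locally a graph $\rho=\pi/4+u(z,\vartheta)$, $z\in B$, where $u$, $Du$ and $D^2u$ vanish at $\vartheta=0$. All principal curvatures of $\Sigma$ lie in $[-1,1]$.

Fix $z\in B$ and a geodesic of $\Sigma$ starting at $(z,0)$. Along it let $\delta=\dist(z,\cdot)$ and $\beta=\cos\delta-1/\sqrt2$. Then
\[
\beta(0)=\beta'(0)=0,\qquad\beta''\le\sin\delta-\cos\delta\le-2\beta .
\]
So $\beta\le0$ up to time $\pi/\sqrt2$. It follows that $u\ge0$ for small $|\vartheta|$. Since $D^2u=O(|\vartheta|)$ and $Du=O(\vartheta^2)$, Taylor's formula along $-Du$ gives $|Du|^2\le K|\vartheta|u$.

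The trace of $A_v$ on a slice $\{\vartheta=\text{const}\}$ of the graph is
\[
(m-1)\tan\rho+\cos^{-2}\rho\,\Delta_zu+O(|Du|^2),
\]
and it is at most $m-1$. Therefore $\Delta_zu+(m-1)u\le K|\vartheta|u$. Integrating over $B$ gives $u=0$ for small $|\vartheta|$.

The same argument applies at the ends of any $\vartheta$-interval on which $u$ vanishes. So it continues for all $\vartheta\in\RR$ and produces a local isometry $S^{m-1}(1/\sqrt2)\times\RR\to\Sigma$. This map is onto by completeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyprig}]
Necessity follows from Proposition \ref{prop:open} and Lemma \ref{lem:graph}. Conversely, the listed tubes have principal curvatures $\pm1$ where $R_T=1$, and $0$ where $R_T=4$. So their focal radius is $\pi/4$.
\end{proof}

\section{Proof of Veronese rigidity}\label{sec:ver}

Assume the hypotheses of Theorem \ref{thm:ver} and $r=\pi/3$, and set $\lambda=\cot r=1/\sqrt3$. Section \ref{sec:chords} applies with $q=p+1$, so $\mu\le p\le m/2$. Let $C_y$ be the set of chords in $C$ that end at $y\in\Sigma$.

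\subsection{The second fundamental form}

\begin{lemma}\label{lem:half}
We have $\mu=p=m/2$. For every $\gamma\in C$, the space $H(\gamma)$ equals $\ker(A_v-\lambda)$ and has dimension $p$.
\end{lemma}

\begin{proof}
We know that $\dim\ker(A_v-\lambda)\ge\dim H(\gamma)\ge m-\mu\ge m/2$. By reversal, it suffices to rule out $\dim\ker(A_w-\lambda)>m/2$. Suppose this holds for some $\gamma\in C_y$. Since $k\le m/2$, Lemma \ref{lem:shape}(i) gives $\II(E,E)=-\lambda w$ for unit $E\in\ker(A_w-\lambda)$. If $w'$ belongs to another chord in $C_y$, then $\ker(A_{w'}-\lambda)$ contains such an $E$. This forces $w'=w$. Hence $\gamma$ is isolated in $C_y$.

Let $P_y\subset P$ consist of the paths ending at $y$. The fixed-end index of $\gamma$ is $\mu$. So there are coordinates $(a,b)$ on $P_y$, centered at $\gamma$, in which $\En$ is strictly concave in $b\in\RR^\mu$. Each $b$-disc meets transversally the submanifold given by tightness. Hence $\phi_0(a)=\max_b\En\ge0$. If $\phi_0(a)=0$, the intersection point is a maximum of $\En$ on the disc and a minimum on that submanifold. It is then a critical point in $P$, and so it belongs to $C_y$. Thus $\phi_0$ has a strict local minimum at $0$.

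Now move the last vertex to $\gamma(2r+\epsilon)$, with $\epsilon>0$ small. This increases the energy near $\gamma$, so the perturbed function $\phi_\epsilon$ has a positive local minimum. The corresponding critical point is a normal geodesic of length greater than $2r=\pi-r$. Its fixed-end index is $\mu\le m-k$, contrary to Lemma \ref{lem:index}(i).
\end{proof}

Proposition \ref{prop:bony} now applies. Since $V_E(2r)=0$, each orbit lies in some $C_y$, and $X_iw=E_i(2r)$. In particular, $H(\gamma)$ is normal to $\Sigma$ at $y$. So it is orthogonal to $H(\bar\gamma)\subset T_y\Sigma$, where $\bar\gamma$ is the reversed chord. Hence $\dim\ker(R_T-1)\ge2p>k$ along $\gamma$, and Lemma \ref{lem:first} applies to all chords in $C$.

\begin{lemma}\label{lem:tau}
Every nonempty $C_y$ contains an orbit on which $\tau=\tr A_w$ vanishes. The zero set of $\tau$ is a union of orbits.
\end{lemma}

\begin{proof}
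The trace of $A_w$ is $p\lambda$ on $H(\bar\gamma)$, and at least $-p\lambda$ on its orthogonal complement. So $\tau\ge0$.

Let $\kappa_i$ be the parallel field of Lemma \ref{lem:first} for the integral curve of $X_i$. Evaluating it at the two ends gives
\[
\kappa_i(0)=\sin r\,\bigl(\nabla^\Sigma_{E_i}E_i+\II(E_i,E_i)+\lambda v\bigr),\qquad \kappa_i(2r)=X_i^2w+w .
\]
Along this curve $\nabla^\perp v=0$. By Lemma \ref{lem:shape} and \eqref{eq:acc}, $\sum_i\kappa_i(0)$ lies in $\ker(A_v-\lambda)=H(\gamma)$. Write this sum as $\sum_ic_iE_i$. Since $\tau$ is linear in $w$, on each orbit we obtain
\[
\sum_iX_i^2\tau=-p\,\tau+\sum_ic_iX_i\tau .
\]
It follows that the minimum of $\tau$ on the compact set $C_y$ is zero. Bony's principle gives the remaining assertions.
\end{proof}

\begin{proposition}\label{prop:II}
The values of $\II$ span a parallel subbundle $\cN$ of the normal bundle, of rank $p+1$, and $v(C)$ is its unit sphere bundle. For each unit $v\in\cN$, the eigenvalues of $A_v$ are $\pm\lambda$, each of multiplicity $p$. Parallel transport along any chord in $C$ preserves $\cG=T\Sigma\oplus\cN$, and $R_T=1$ on $\cG\cap T^\perp$ along the chord.
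\end{proposition}

\begin{proof}
Consider a chord in $C_y$ with $\tau=0$. By Lemma \ref{lem:trace}, the space $H^-_w=\ker(A_w+\lambda)$ has dimension $p$, and $R_T=1$ on it along $\gamma_w|_{[0,r]}$. Fix a unit $E\in H_w^-$. The fixed-end index form of $\sin(r-t)E$ along $\gamma_\eta|_{[0,r]}$ is a nonnegative function of $\eta\in U_y$, and it vanishes at $w$. By Lemma \ref{lem:first}, its curvature term is stationary at $w$. Hence so is $\langle A_\eta E,E\rangle$, which means that
\begin{equation}\label{eq:iso}
\II(E,E)=\lambda w\qquad\text{for unit }E\in H_w^- .
\end{equation}

Let $L\subset C_y$ be an orbit with $\tau=0$. The unit sphere bundle of $H^-$ over $L$ has dimension at least $2p-1$. By \eqref{eq:iso}, its natural map to the unit sphere $S^{2p-1}\subset T_y\Sigma$ is an immersion. So $\dim L=p$, and the image is open. The union of these images over all such orbits is also compact, so it is all of $S^{2p-1}$. Thus $|\II(E,E)|=\lambda$ for every unit $E$, and each vector $\II(E,E)/\lambda$ is the normal $w$ of a chord with $\tau=0$.

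For an arbitrary chord in $C_y$ and a unit $E\in H(\bar\gamma)$, the Cauchy--Schwarz inequality now gives $\II(E,E)=-\lambda w$. Hence $\tau=0$ on all of $C_y$. Differentiating $E\mapsto\II(E,E)$ at a point of $H_w^-$ shows that the mixed values $\II(H^-_w,H(\bar\gamma))$ are tangent to $w(L)$. So the values of $\II$ at $y$ span the $(p+1)$-plane
\begin{equation}\label{eq:N}
\cN_y=\RR w\oplus H(\gamma).
\end{equation}
The set $w(C_y)$ is open and closed in the unit sphere of $\cN_y$, and hence equal to it.

By reversal, the same statements hold at every initial point $x$ of a chord in $C$. Every vector in $T_x\Sigma$ then lies in some $H(\gamma)$, so it is tangent to a curve of initial points. A nonempty closed subset with this property is all of $\Sigma$, since otherwise it would have no point nearest to a point outside it. Thus $\cN$ is a smooth bundle over $\Sigma$. Along the flows we have $v\in\cN$ and $\nabla^\perp v=0$. So the tensor $(E,v)\mapsto\nabla^\perp_Ev \bmod\cN$ vanishes for $E\in\ker(A_v-\lambda)$. Applying this also to $-v$ shows that $\cN$ is parallel.

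It remains to show that $H^-_v$ is transported to $H^-_w$. Take the fields $\sin(r-t)E$ on $[0,r]$ with $E\in H_v^-$, and on $[r,2r]$ with $E\in H^-_w$, each extended by zero. They span a $2p$-dimensional space on which $I$ vanishes. Since $I$ has index $p$, a subspace of dimension at least $p$ lies in $\ker I$. Its elements are smooth at $t=r$, which proves the claim. Together with \eqref{eq:N} at both ends, this gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:pos}
For $\gamma\in C$, the form $I$ is positive definite on the fields orthogonal to $\cG$.
\end{lemma}

\begin{proof}
These fields vanish at both ends. They are $I$-orthogonal to the fields in $\cG$, on which $I$ already has index $p$. So $I\ge0$ on them. Suppose that $J\ne0$ is a null field orthogonal to $\cG$. Then $J\in\ker I$, and $J'(0)$ is nonzero and orthogonal to $\cG$.

By the Morse lemma with parameters, we may write $\phi=|a_+|^2+\psi(a_0)$ in \eqref{eq:normalform}, where $a_0\in\ker I$ and $D^2\psi(0)=0$. Since $\psi\ge0$, we have $\psi=\psi_4+O(|a_0|^5)$ for a quartic form $\psi_4\ge0$. Each $V_i=X_i(\gamma)$ is tangent to a curve of zeros, so $\psi_4(V_i)=0$. The nonnegative polynomial $t\mapsto\psi_4(J+tV_i)$ thus has degree at most two, and so it is convex.

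Let $\omega_s$ be the point with $a_0=sJ$, $a_+=0$ and $b=0$. There $|D\En|+|\En|=O(|s|^3)$, and
\[
D^2\En(X_i,X_i)\ge s^2D^2\psi_4|_J(V_i,V_i)-K|s|^3\ge-K|s|^3 .
\]
On the other hand, the component of $v(\omega_s)$ orthogonal to $\cN$ is $sJ'(0)+O(s^2)$. Hence $A_{v(\omega_s)}\le\lambda-\delta s^2$ for some $\delta>0$. For small $s$ this contradicts \eqref{eq:super}.
\end{proof}

\subsection{A criterion for constant curvature}

The next proposition passes from one great sphere of directions to all of $M$. It is in the spirit of Panov--Petrunin \cite{PP}, who start from constant curvature on an open set.

Call a great $p$-sphere $S$ of unit vectors at a point of $M$ \emph{special} if, along $\gamma_v|_{[0,\pi]}$ for each $v\in S$, the space $\ker(R_T-1)$ has dimension greater than $k$ and contains $T_vS$. Then $z=\gamma_v(\pi)$ does not depend on $v\in S$. For a great circle in $S$, the field $\kappa$ of Lemma \ref{lem:first} vanishes at $t=0$, and hence at $t=\pi$. So the map $v\mapsto\gamma_v'(\pi)$ preserves unit speed great circles. It is therefore the restriction to $S$ of a linear isometry.

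Let $\chi$ be a chart centered at $z$. For a unit speed geodesic ending near $z$, we also write $\chi$ for the coordinates of its endpoint. Let $\xi\in\RR^n$ be the components of the covector $\langle T,\cdot\rangle$ there, and put $\Gamma_\xi=\sum_i\xi_i\nabla^2\chi^i$. For a variation with normal Jacobi field $J$, we have at the endpoint
\begin{equation}\label{eq:Q}
\xi\cdot\dot\chi=0,\qquad Q(J):=\dot\xi\cdot\dot\chi=\langle J',J\rangle-\Gamma_\xi(J,J).
\end{equation}
On normal fields along $\gamma_v|_{[0,\pi]}$ with $V(0)=0$, define
\[
I^\chi(V,V)=\int_0^\pi\bigl(|V'|^2-\langle R_TV,V\rangle\bigr)dt-\Gamma_\xi(V(\pi),V(\pi)).
\]
Its kernel consists of the Jacobi fields with $\dot\xi$ parallel to $\xi$. In particular, no nonzero element of the kernel vanishes at $\pi$.

Let $e(v)$ be the number of conjugate points in $(0,\pi]$, counted with multiplicity. This is the index plus the nullity of $I^\chi$ on the subspace $\{V(\pi)=0\}$. The $I^\chi$-orthogonal complement of that subspace is the space of Jacobi fields with $J(0)=0$, on which $I^\chi=Q$. Hence
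\begin{equation}\label{eq:ind}
\ind I^\chi=e(v)+\ind Q .
\end{equation}
The test fields $\sin t\,E$ give $e(v)\ge n-k$ for every $v$. On a special sphere they give $e(v)\ge n-1$, because $R_T\ge1$.

\begin{proposition}\label{prop:round}
Let $S$ be a special $p$-sphere, where $k\le p<n-1$. Suppose that, in some chart, $I^\chi$ is nondegenerate and has index $n-1$ for all $v\in S$. Then $\sec_M\equiv1$.
\end{proposition}

\begin{proof}
By nondegeneracy, $v\mapsto\xi/|\xi|$ is a diffeomorphism near $S$. Let $\Lambda\subset\RR^n$ be the $(p+1)$-plane spanned by $\xi(S)$. On a conical neighborhood of $\Lambda\setminus\{0\}$, define
\[
h(t\xi(v))=t\,\xi(v)\cdot\chi(v),\qquad t>0 .
\]
By \eqref{eq:Q}, we have $Dh=\chi$ and $D^2h(\dot\xi,\dot\xi)=Q(J)$, and $\xi$ lies in the kernel of $D^2h$. By \eqref{eq:ind}, $D^2h\ge0$ on $\Lambda$, and $D^2h$ has index at most $k-1<p$ nearby.

Both $h$ and $Dh$ vanish on $\Lambda$. By homogeneity, $|h(\xi)|\le K\dist(\xi,\Lambda)^2/|\xi|$. Let $\xi$ lie in a thin cone about $\Lambda$. The affine $p$-plane $\xi+(\Lambda\cap\xi^\perp)$ stays in this cone, and $h$ tends to zero at infinity on it. Suppose $h(\xi)>0$. For a large ball in the plane and small $\epsilon>0$, the function $h+\epsilon|\cdot|^2$ then has an interior maximum. There $D^2h$ has index at least $p$, which is impossible. So $h\le0$, and it follows that $D^2h=0$ on $\Lambda$. Thus, for $v\in S$, every normal Jacobi field vanishing at $0$ also vanishes at $\pi$. By \eqref{eq:ind}, there are no earlier conjugate points.

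Let $v$ be near $S$, and choose an orthonormal basis $(e_i)$ of $T^\perp$ at time $\pi/2$. Let $J_i$ and $\widetilde J_i$ be the Jacobi fields that equal $e_i$ at $\pi/2$ and vanish at $0$ and at $\pi$, respectively. Constancy of the Wronskian and Laplacian comparison on the two halves give
\[
\sum_i\langle J_i,\widetilde J_i'\rangle(\pi)=\sum_i\bigl(\langle\widetilde J_i',\widetilde J_i\rangle-\langle J_i',J_i\rangle\bigr)(\pi/2)\ge0 .
\]
The left side equals $\sum_iD^2h(\dot\xi_i,\zeta_i)+D^2h(\xi,\xi)$. Here $\dot\xi_i$ is the variation of $\xi$ given by $J_i$, and $\zeta_i$ represents the covector $\langle\widetilde J_i'(\pi),\cdot\rangle$. On $S$ we have $\dot\xi_i=\zeta_i$, and these vectors together with $\xi$ form a basis. So $h\le0$ is a subsolution of a linear equation that is elliptic near $\Lambda$. The strong maximum principle gives $h=0$ there.

For all $v$ near $S$, the time $\pi$ is therefore conjugate with multiplicity $n-1$. By \eqref{eq:ind} it is the first conjugate time. Then \eqref{eq:test} shows that all the fields $\sin t\,E$ are Jacobi fields. Thus $R_T=1$ on $[0,\pi]$.

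Finally, consider the great $p$-spheres that have a neighborhood on which $R_T=1$ on $[0,\pi]$. They form a nonempty open subset of the Grassmannian. A limit of such spheres is special, with $e=n-1$ and $Q=0$. In any chart its form $I^\chi$ is nondegenerate of index $n-1$, so the argument above applies to it. The subset is therefore closed, and it is the whole Grassmannian. Hence the exponential map pulls the metric back to the round metric on the open ball of radius $\pi$. The image of this ball is dense by Myers' theorem, so $\sec_M\equiv1$.
\end{proof}

\subsection{Proof of the rigidity theorem}

Fix $x\in\Sigma$, and let $S$ be the unit sphere of $\cN_x$. By Proposition \ref{prop:II}, each $v\in S$ starts a chord in $C$, and its terminal velocity $u=-w$ starts another. So $\cG$ is parallel along $\gamma_v|_{[0,\pi]}$, with $R_T=1$ on $\cG\cap T^\perp$. Thus $S$ is special, with $z=f(u)$, and $n\ge3p+1$.

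\begin{lemma}\label{lem:chart}
There is a chart centered at $z$ with the following property. For every $v\in S$, the form $Q$ is nonnegative on the Jacobi fields along $\gamma_v|_{[2r,\pi]}$ that are orthogonal to $\cG$ and vanish at $2r$.
\end{lemma}

\begin{proof}
These are $\Sigma$-Jacobi fields along $\gamma_u|_{[0,r]}$, so we apply \eqref{eq:Q} to the normal geodesics of length $r$. Start with normal coordinates $\chi=(\chi_1,\chi_2)$, where $\chi_2\in\RR^{p+1}$ corresponds to the span of the vectors $\gamma_v'(\pi)$. Split $\xi=(\xi_1,\xi_2)$ in the same way.

The chords in $C$ starting at $x$ form a finite cover of $S$. Their terminal velocities $u$ form a $p$-dimensional family in $f^{-1}(z)$, with tangent space $\ker df_u$. Hence $\im df_u=\{d\chi_2=0\}$, and $(\chi_1,\xi_2/|\xi_2|)$ are local coordinates on $U$ near each such $u$. Extend $g=\xi_2\cdot\chi_2$ to be homogeneous of degree one in $\xi_2$. Then
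\[
dg=\chi_2\cdot d\xi_2-\xi_1\cdot d\chi_1,
\]
and both $g$ and $dg$ vanish at $\chi_1=0$.

By the Riccati equation, the shape operators of the tubes of radius $t\in[r/2,r)$ are uniformly bounded above. So $Q(J)\le K|J(r)|^2$ for all $\Sigma$-Jacobi fields. For variations with $\dot\chi_1=0$, this says that the matrix $\mathsf B=D^2_{\xi_2}g$ satisfies $\mathsf B\le K\mathsf B^2$. Since $\mathsf B=0$ at $\chi_1=0$, we get $\mathsf B\le0$ for small $\chi_1$.

Fix a unit vector $\xi_2^0$, and continue $g$ along the great circle arcs of length at most $\pi$ that start at $\xi_2^0$. These arcs reach every direction. On each of them $g''+g\le0$, so
\[
g(\chi_1,\xi_2)\le\xi_2\cdot\alpha(\chi_1),\qquad\text{where }\alpha(\chi_1)=D_{\xi_2}g(\chi_1,\xi_2^0)=O(|\chi_1|^2).
\]
Replace $\chi_2$ by $\chi_2-\alpha(\chi_1)$. In the new chart $g\le0$, with equality at $\chi_1=0$. There $Q(J)=-D^2_{\chi_1}g(\dot\chi_1,\dot\chi_1)\ge0$ for every $\Sigma$-Jacobi field $J$.
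\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ver}]
Use the chart of Lemma \ref{lem:chart}, and let $v\in S$. Split each field along $\gamma_v|_{[0,\pi]}$ as $V=V_1+V_2$, with $V_1\in\cG$ and $V_2\perp\cG$. The conditions
\[
V_1(\pi)=0,\qquad V_2(2r)=0
\]
define a subspace $\mathcal V$ of codimension $n-1$. On $\mathcal V$, the form $I^\chi$ is a sum of three nonnegative terms. The term of $V_1$ is nonnegative because $R_T=1$ on $\cG\cap T^\perp$. The term of $V_2|_{[0,2r]}$ is nonnegative by Lemma \ref{lem:pos}. For $V_2|_{[2r,\pi]}$, note that the nonzero Jacobi fields in Lemma \ref{lem:chart} have no zeros in $(2r,\pi]$, because those corresponding to $\ker df_u$ lie in $\cG$. By the index lemma, this term is at least $Q(J)\ge0$, where $J(\pi)=V_2(\pi)$.

Hence $\ind I^\chi\le n-1$, and equality holds by \eqref{eq:ind}. So $\mathcal V$ is a maximal nonnegative subspace, and it contains the kernel of $I^\chi$. A field $J$ in the kernel has $J_2(0)=J_2(2r)=0$, so $J_2=0$ by Lemma \ref{lem:pos}. Then $J(\pi)=0$, and therefore $J=0$. Proposition \ref{prop:round} now gives $M=S^n(1)$.

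The bundle $\cN$ is parallel and contains the values of $\II$. By Erbacher's reduction theorem \cite{Er}, $F(\Sigma)$ lies in a great sphere $S^{3p+1}$, in which its normal bundle is $\cN$. By Proposition \ref{prop:II}, the tube of small radius $t$ in this sphere has the three constant principal curvatures $\cot(t+j\pi/3)$, $j=0,1,2$. By Cartan's classification \cite{Ca}, a connected hypersurface of a sphere with three distinct constant principal curvatures lies in a tube about one of the four Veronese planes, and its focal submanifolds are Veronese planes. Hence $F$ covers one of them.

Conversely, the largest principal curvature of a Veronese plane in $S^n(1)$ is $1/\sqrt3$, so its focal radius is $\pi/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} S. Brendle and R. Schoen, \emph{Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. 200 (2008); arXiv:0705.3963.

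\bibitem{Ca} \'E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939).

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the lower bound for the injectivity radius of $1/4$-pinched Riemannian manifolds}, J. Differential Geom. 15 (1980).

\bibitem{CW} T.-K. A. Chow and J. Wan, \emph{Sharp focal radius estimate and rigidity of hypersurfaces in manifolds with positive curvature}, arXiv:2606.02829.

\bibitem{CW2} T.-K. A. Chow and J. Wan, \emph{Maximal normal curvature and Veronese rigidity}, arXiv:2607.00949.

\bibitem{Er} J. Erbacher, \emph{Reduction of the codimension of an isometric immersion}, J. Differential Geom. 5 (1971).

\bibitem{FMR} F. Fang, S. Mendon\c{c}a and X. Rong, \emph{A connectedness principle in the geometry of positive curvature}, Comm. Anal. Geom. 13 (2005).

\bibitem{GW1} L. Guijarro and F. Wilhelm, \emph{Focal radius, rigidity, and lower curvature bounds}, Proc. London Math. Soc. 116 (2018); arXiv:1603.04050.

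\bibitem{GW2} L. Guijarro and F. Wilhelm, \emph{Restrictions on submanifolds via focal radius bounds}, arXiv:1606.04121.

\bibitem{GW3} L. Guijarro and F. Wilhelm, \emph{A softer connectivity principle}, arXiv:1812.01021.

\bibitem{HW} F. Hang and X. Wang, \emph{Rigidity theorems for compact manifolds with boundary and positive Ricci curvature}, J. Geom. Anal. 19 (2009).

\bibitem{Mi} J. Milnor, \emph{Morse Theory}, Princeton University Press, 1963.

\bibitem{PP} D. Panov and A. Petrunin, \emph{Sweeping out sectional curvature}, arXiv:1106.3736.

\bibitem{Pe} A. Petrunin, \emph{Veronese minimizes normal curvatures}, arXiv:2408.05909.

\bibitem{Su} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973).

\bibitem{Wi} B. Wilking, \emph{Torus actions on manifolds of positive sectional curvature}, Acta Math. 191 (2003).

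\end{thebibliography}

\end{document}
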